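# Recurrence and universality for patterns of resemblance of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson proved recurrence theorems for the structure $\mathcal R_2$ of $\Sigma_1$- and $\Sigma_2$-elementarity on the ordinals, and Wilken later described $\mathcal R_2$ completely. We prove Carlson's Main Structural Lemma and the four recurrence theorems of his Part I for every $\mathcal R_N$ with $N\le\omega$, on all ordinals. The structural lemma has an exact converse, and the analogous recurrence for $\le_3$ fails. We also prove that every finite respecting forest of order $n$ occurs in $\mathcal R_n$, which was known for $n\le2$. This determines where the recurrence of components ends, and shows that the core of each $\mathcal R_N$ is an initial part of the core of every structure of higher order.

## 1. Introduction

### The structures

We work in ZFC. Fix $1\le N\le\omega$ and an additively indecomposable ordinal $\rho$. For $\varepsilon<\rho$, let $P_\varepsilon$ be the class of ordinals $\rho\zeta+\varepsilon$, those of *remainder* $\varepsilon$.

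The structure $\mathcal R=\mathcal R^\rho_N$ has universe Ord and relations $\le$, the $P_\varepsilon$, and $\le_k$ for finite $k$ with $1\le k\le N$. It is defined by recursion on $y$:
$$x\le_k y\iff x=y,\ \text{ or }\ 0<x<y\text{ and }\mathcal R{\restriction}x\prec_k\mathcal R{\restriction}y .$$
Here $\prec_k$ means $\Sigma_k$-elementary in the full language, without bounded quantifiers. For $\rho=1$ this is Carlson's pure structure $\mathcal R_N$. The parameter $\rho$ plays the same role as in [3].

Let $\le_0$ be $\le$, and let $\le_k$ be equality for $k>N$. If $x<_ky$, call $x$ a *$k$-predecessor* of $y$ and $y$ a *$k$-successor* of $x$. Isomorphisms of intervals refer to all the relations $\le_k$. We say explicitly when they also preserve remainders.

Put $m(x)=\sup\{y:x\le_1y\}\le\infty$. A *root* is a $\le_1$-minimal ordinal. Enumerate the roots as $\kappa_\alpha$ ($\alpha\le\theta$), and put
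$$m_\alpha=m(\kappa_\alpha),\qquad I_\alpha=[\kappa_\alpha,m_\alpha].$$
The $I_\alpha$ are the *components*. The last one has $m_\theta=\infty$; an endpoint $\infty$ is never included in an interval. Write $\operatorname{end}(\alpha)$ for the last additively indecomposable summand of $\alpha>0$.

### Previous results

Carlson analysed $\mathcal R_1$ in [1] and developed patterns of order two in [2]. In [3] he proved, for order two, the Main Structural Lemma, two recurrence theorems for $\le_1$, one for small intervals, and one for $\le_2$. In [4] he added order reduction and determined the growth of the $\le_2$-components. The papers [3, 4] use a variant definition by coverings.

For the definition by elementarity, the strongest results are these.

- Carlson and Wilken [5] computed $\mathcal R_2$ below the proof-theoretic ordinal of $\Pi^1_1\text{-CA}_0$. They showed that this is the least ordinal containing arbitrarily long finite $<_2$-chains.
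- Wilken [8] showed, by computing minimal realizations, that every respecting forest of order two occurs in $\mathcal R_2$.
- Wilken [10] described all of $\mathcal R_2$, and studied the first occurrences of $\le_3$ in $\mathcal R_3$ in [9].

These computations use ordinal notation systems. I know of no comparable description of $\mathcal R_N$ for $N\ge3$. The contribution of the theorems below is that they hold for **all $N\le\omega$ and on all ordinals**. No novelty is claimed for $N\le2$ or for the initial segment of $\mathcal R_3$ treated by Wilken.

### Results

**Theorem 1 (structural lemma and converse).** For all $\delta$ and all $\gamma\ge1$, we have $[1,\gamma]\cong[\delta+1,\delta+\gamma]$ if and only if there are no $x\le\delta<y<\delta+\gamma$ with $x<_2y$.

**Theorem 2 (recurrence for $\le_1$).**

(a) If $\alpha<\theta$ and $0<\beta\le\theta$, then $\alpha+\beta\le\theta$ and $I_{\alpha+\beta}=m_\alpha+I_\beta\cong I_\beta$.

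(b) If $\alpha=\rho\omega^\beta\le\theta$, then $m_\alpha=\kappa_\alpha+m_\beta$ and $(\kappa_\alpha,m_\alpha]\cong(0,m_\beta]$.

(c) $\theta$ is an epsilon number above $\rho$. For positive multiples $\alpha,\alpha'<\theta$ of $\rho$, we have $I_\alpha\cong I_{\alpha'}$ if and only if $\operatorname{end}(\alpha)=\operatorname{end}(\alpha')$.

**Theorem 3 (recurrence for small intervals and for $\le_2$).** Let $\alpha=\rho\omega^\beta\le\theta$ with $\beta>0$, and let $\kappa=\kappa_\alpha$.

(a) If $\kappa$ divides $\delta$, then $(\delta,\delta+\kappa]\cong(0,\kappa]$, and no $x\le\delta$ has a 2-successor in $(\delta,\delta+\kappa)$.

Suppose further that $N\ge2$ and that $\alpha$ is an epsilon number above $\rho$. Enumerate the $\le_2$-minimal multiples of $\kappa$ in $I_\alpha$ as $\nu_\xi$ ($\xi\le\tau$). For $\xi<\tau$ put $J_\xi=[\nu_\xi,\nu_{\xi+1})$ and $\bar J_\xi=[\nu_\xi,\nu_{\xi+1}]$. Put $J_\tau=\bar J_\tau=[\nu_\tau,m_\alpha]$.

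(b) $\tau$ is infinite and additively indecomposable. We have $\bar J_0\cong\bar J_1$, and $\bar J_{\xi+\eta}\cong\bar J_\eta$ whenever $\xi<\tau$ and $0<\eta\le\tau$.

(c) Let $0<\xi,\eta<\tau$. If $\operatorname{end}(\xi)<\operatorname{end}(\eta)$, then $J_\xi$ is isomorphic to a proper initial segment of $J_\eta$. Hence $\bar J_\xi\cong\bar J_\eta$ if and only if $\operatorname{end}(\xi)=\operatorname{end}(\eta)$.

**Theorem 4 (periodicity, and failure of recurrence for $\le_3$).**

(a) Suppose $a$ has finitely many 2-predecessors and has a least 2-successor $a+\pi$. Then for some $\lambda\le\infty$,
$$\{z:a\le_2z\}=\{a+\pi\xi:\xi\le\lambda\}.$$
The intervals $(a+\pi\xi,\,a+\pi(\xi+1)]$ with $\xi<\lambda$ are all isomorphic.

(b) Suppose $z$ has infinitely many 2-predecessors, and let $\lambda_0<\lambda_1<\cdots$ be the first $\omega$ of them. They are all $\le_3$-minimal, and the intervals $[\lambda_i,\lambda_{i+1}]$ are pairwise non-isomorphic.

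Theorem 3(b) concerns gaps between $\le_2$-minimal members of a $\le_1$-chain. Theorem 4(b) shows that its analogue one level higher is false.

An *$n$-pattern* is a finite linear order with labels $\ell(x,y)\in\{0,\dots,n\}$ for $x<y$, such that for $x<y<z$,
$$\ell(x,z)\ge\min(\ell(x,y),\ell(y,z)),\tag{T}$$
$$\ell(x,y)\ge\min(\ell(x,z),\ell(y,z)+1).\tag{R}$$
Reading $\ell(x,y)\ge k$ as $x<_ky$, these are exactly the *respecting forests of order $n$*. For finite $n\le N$, a finite set of ordinals *realizes* the pattern given by $\ell(x,y)=\max\{k\le n:x\le_ky\}$. Thus a realization must reproduce both the relations and the non-relations.

**Theorem 5 (universality).** Let $1\le n\le N$ be finite. If an interval $(p,z]$ contains a $<_n$-chain of $r+n$ points, then every $n$-pattern with at most $r$ points is realized in $(p,z]$. In particular, the finite substructures of $\mathcal R_n$ are, up to isomorphism, exactly the respecting forests of order $n$. The existential theory of $\mathcal R_N$ is decidable for every $N\le\omega$.

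For fixed $\rho$, let $\Theta_N$ be the last root $\kappa_\theta$ of $\mathcal R_N^\rho$. The *core* of $\mathcal R_N$ is the union of its *isominimal* finite sets, those pointwise minimal among their isomorphic copies.

**Theorem 6 (where the recurrence ends).** Let $1\le N<M\le\omega$.

(a) $\Theta_N$ is the least ordinal containing arbitrarily long finite $<_N$-chains of $\mathcal R^\rho_N$.

(b) Let $b$ be the least ordinal with an $(N+1)$-predecessor in $\mathcal R^\rho_M$. The relations $\le_1,\dots,\le_N$ of $\mathcal R^\rho_N$ and $\mathcal R^\rho_M$ agree on $[0,b]$, and $[\Theta_N,b]$ is a component of $\mathcal R^\rho_M$.

(c) $\Theta_1<\Theta_2<\cdots$, and $\Theta_\omega=\sup_{n<\omega}\Theta_n$.

(d) For $\rho=1$, $\operatorname{Core}(\mathcal R_N)=\operatorname{Core}(\mathcal R_M)\cap\Theta_N$.

The route from Theorem 1 to Theorems 2 and 3 follows the outline of [3], including its idea of incompressible sets. We replace the covering arguments, which are specific to order two, by a locality lemma based on the Feferman–Vaught method [6]. Theorem 5 combines an exact reflection lemma with an amalgamation argument.

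We do not compute $\Theta_N$ in a notation system, extend the exact growth formula of [4], or compare the covering definition with elementarity. The proofs are self-contained.

## 2. Preliminaries

A formula *holds in $x$* if it holds in $\mathcal R{\restriction}x$. We use the following elementary facts.

**(F1)** Each $\le_k$ is a partial order contained in $\le_{k-1}$. If $x\le y\le_{k-1}z$ and $x\le_kz$, then $x\le_ky$.

Indeed, $\Sigma_k$ formulas persist from $x$ to $y$ and from $y$ to $z$, and they reflect from $z$ to $x$. In particular, (T) and (R) hold in $\mathcal R$, and the $k$-predecessors of a point form a $<_k$-chain.

**(F2)** The set $\{x:x\le_kz\}$ is closed.

Use induction on $k$. Let $x=\sup x_i$ with $x_i\le_kz$. Then $x\le_{k-1}z$, so $x_i\le_kx$ by (F1). A $\Sigma_k$ formula with parameters in $x$ that holds in $z$ holds in some $x_i$, and hence in $x$.

**(F3)** For $k=1,2$, the class $\{z:x\le_kz\}$ is closed. In particular, $\{z:x\le_1z\}=[x,m(x)]$.

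This holds because a $\Sigma_2$ formula true in a limit $z$ is true in all sufficiently large $z'<z$.

**(F4)** If $x<_1z$, then $x$ is a *limit multiple* of $\rho$, that is, a limit of smaller multiples of $\rho$. If $x<_2z$, then so is $z$.

By $\Sigma_1$-reflection the remainder of $x$ occurs cofinally below $x$, which forces it to be $0$. The statement that multiples of $\rho$ are cofinal is $\Pi_2$.

Let $X<Y$ be finite sets of ordinals with $Y$ nonempty, and let $1\le n\le N$ be finite. An *$n$-copy of $Y$ over $X$* is a set $Y'>X$ for which there is an increasing bijection $X\cup Y\to X\cup Y'$ that preserves remainders and is an isomorphism for $\le_1,\dots,\le_n$.

For $z>0$ with $X\subseteq z$, say that $Y$ *recurs below $z$ over $X$* if every interval $(p,z)$ with $p<z$ contains an $n$-copy of $Y$ over $X$, for every finite $n\le N$. We omit "over $\emptyset$". The existence of an $n$-copy above a parameter is $\Sigma_1$, and the existence of cofinally many is $\Pi_2$. This gives the next two facts.

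**(F5)** For $y<z$, we have $y\le_1z$ if and only if every nonempty finite $Y\subseteq[y,z)$ recurs below $y$ over every finite $X\subseteq y$.

**(F6)** Let $X\subseteq u$. If $u\le_1v$ and $Y$ recurs below $v$ over $X$, then it recurs below $u$ over $X$. If $u\le_2v$, the converse also holds.

Finally, closing under witnesses gives:

**(F7)** The ordinals $x$ with $\mathcal R{\restriction}x\prec_2\mathcal R$ form a proper class. Below any regular uncountable cardinal greater than $\rho$, there is an infinite set that is a $<_k$-chain for every finite $k\le N$.

Call a limit ordinal a *$j$-limit* if its $j$-predecessors are cofinal in it. Let $S_0(v)$ be a true formula, and for finite $j$ with $1\le j\le N$ put
$$S_j(v):\equiv\ \forall w\,\bigl(v\le w\wedge S_{j-1}(w)\to v\le_jw\bigr).$$
Then $S_j$ is $\Pi_j$. Call it *correct in $z$* if it defines in $z$ the set of $j$-predecessors of $z$.

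**Lemma 2.1.** If $a<_kb$ with $k\ge1$, then $a$ is a $(k-1)$-limit, and $S_0,\dots,S_{k-1}$ are correct in both $a$ and $b$.

*Proof.* We first show by induction on $j\ge1$ that $S_j$ is correct in every $(j-1)$-limit $z$. We know that $S_{j-1}$ is correct in $z$. So $v<_jz$ implies $S_j(v)$, by (F1).

Conversely, suppose $S_j(v)$ holds in $z$. Then $v\le_jw<_{j-1}z$ for cofinally many $w$. A $\Sigma_j$ formula with parameters in $v$ that holds in $z$ has witnesses below some such $w$. It therefore holds in $w$, and so in $v$. Hence $v<_jz$.

Now use induction on $k$. The case $k=1$ follows from (F4). For $k\ge2$, the induction hypothesis says that $a$ is a $(k-2)$-limit and that $S_{k-2}$ is correct in $a$ and $b$. The $\Pi_k$ sentence $\forall u\,\exists v>u\ S_{k-2}(v)$ passes from $a$ to $b$. So $b$ is also a $(k-2)$-limit, and $S_{k-1}$ is correct in both.

For $p<a$, the $\Sigma_k$ formula $\exists v>p\ S_{k-1}(v)$ holds in $b$, with witness $a$. It therefore holds in $a$. ∎

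In particular, **a root has no 2-successor, and a point with finitely many 2-predecessors has no 3-successor.**

**Lemma 2.2.** Let $x\le y<z$, where $y$ has no 2-predecessor in $[x,y)$. If every nonempty finite $Y\subseteq[y,z)$ recurs below $y$ over every finite $X\subseteq x$, then $y\le_1z$.

*Proof.* Since $\{y\}$ recurs below $y$, the ordinal $y$ is a limit. Suppose $m=m(y)<z$. Take finite $X\subseteq y$ and nonempty finite $Y\subseteq[y,m]$.

Consider $u\in X$ with $u\ge x$. By (F1), $u$ has no 2-successor in $[y,m]$. By (F3), its 2-successors below $y$ are bounded in $y$. Also, either $m(u)<y$ or $u\le_1y\le_1m$.

So for all large enough $p<y$, each such $u$ is related in the same way to all points of $(p,m]$. An $n$-copy of $Y$ over $X\cap x$ in $(p,y)$ is then an $n$-copy over $X$. By (F5), $y\le_1m+1$, a contradiction. ∎

## 3. Locality and the structural lemma

The *traces on $(\delta,b)$* are the nonempty sets $\{y\in(\delta,b):x\le_jy\}$ with $x\le\delta$ and $j\ge2$.

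**Lemma 3.1 (locality).** Suppose there are only finitely many traces on $(\delta,b)$. Let $\mathcal M$ be $\mathcal R{\restriction}(\delta,b)$, expanded by a predicate for each trace. Then for $\delta+1<a<b$ and finite $k$ with $1\le k\le N$,
$$a\le_kb\iff \mathcal M{\restriction}a\prec_k\mathcal M .$$

*Proof.* The structure $\mathcal M$ is definable in $b$ without quantifiers, from parameters $\le\delta$. This gives the forward implication.

For the converse, use induction on $b$, and assume $\mathcal M{\restriction}a\prec_k\mathcal M$. For $a<y<b$ we have $\mathcal M{\restriction}a\prec_1\mathcal M{\restriction}y$, so $a\le_1y$ by induction. Hence for $x\le\delta$ the set
$$E_x=\{y\in(\delta,b):x\le_1y\}$$
is empty, or all of $(\delta,b)$, or $(\delta,m(x)]$ with $m(x)<a$.

If $x<x'\le\delta$ and $E_x\ne\emptyset$, then $x\le_1x'$, so $m(x)\ge m(x')$. A weakly decreasing sequence of ordinals takes finitely many values. So there are only finitely many sets $E_x$. Add predicates for them to $\mathcal M$. They are definable without quantifiers from parameters in $\mathcal M{\restriction}a$, so $\mathcal M{\restriction}a\prec_k\mathcal M$ still holds.

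Let $\mathcal A$ be $\mathcal R{\restriction}[0,\delta]$, expanded as follows. For each $j\ge1$ and each set $T$ that we have named, add a predicate for those $x$ with $\{y\in(\delta,b):x\le_jy\}=T$. Every atomic relation between a point of $\mathcal A$ and a point of $\mathcal M$ is now a finite Boolean combination of unary predicates.

It follows that each $\Sigma_i$ formula about $b$, with its free variables divided between $\mathcal A$ and $\mathcal M$, is equivalent to a finite disjunction of statements
$$\mathcal A\models\varphi\ \text{ and }\ \mathcal M\models\psi,\qquad\text{with }\psi\in\Sigma_i.$$
The same holds with $\Pi_i$ in place of $\Sigma_i$. This is proved by induction on $i$. The $\Pi_i$ case follows from the $\Sigma_i$ case by negation and distributivity. For $\Sigma_{i+1}$, split each existential quantifier according to the side on which its witness lies.

The same disjunction works for $a$, with the same $\mathcal A$ and with $\mathcal M{\restriction}a$ in place of $\mathcal M$. Hence $a\le_kb$. ∎

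**Corollary 3.2.** Let $\delta,\delta'$ be multiples of $\rho$, and let $t(\delta+\xi)=\delta'+\xi$. Suppose there are finitely many traces on $(\delta,\delta+\gamma)$, and their images under $t$ are exactly the traces on $(\delta',\delta'+\gamma)$. Then $t$ is a remainder-preserving isomorphism $(\delta,\delta+\gamma]\to(\delta',\delta'+\gamma]$.

*Proof.* Use induction on $\gamma$. The hypothesis passes to smaller ordinals, so $t$ is an isomorphism of the open intervals, together with their trace predicates. Lemma 3.1 gives the relations to the top points. The points $\delta+1$ and $\delta'+1$, which it omits, have no 1-successors by (F4). ∎

**Proof of Theorem 1.** The only possible isomorphism is $\xi\mapsto\delta+\xi$. Note that it preserves remainders when $\rho$ divides $\delta$.

Suppose there is no pair $x<_2y$ as in the statement. By (F4), no point of $[0,\rho]$ or of $(\delta,\delta+\rho]$ has a 1-successor. This settles the case $\gamma\le\rho$. If $\gamma>\rho$, there are no traces on $(\rho,\gamma)$ or on $(\delta+\rho,\delta+\gamma)$. Since $\rho$ divides $\delta+\rho$, Corollary 3.2 applies.

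Conversely, let $y=\delta+\gamma_0$ be the least point above $\delta$ with a 2-predecessor $x\le\delta$, and suppose $\gamma_0<\gamma$. Then $y\not\le_1y+1$, since otherwise $\exists v>\delta\,(x\le_2v)$ would reflect to $y$.

By (F1) and minimality, $y$ has no 1-predecessor in $(\delta,y)$. By the first part, $[1,\gamma_0]\cong(\delta,y]$, so $\gamma_0$ is a root. It is a limit multiple of $\rho$, because $y$ is. Thus $\{\gamma_0\}$ recurs below $\gamma_0$, and Lemma 2.2 gives $\gamma_0\le_1\gamma_0+1$. So the translation is not an isomorphism on $[1,\gamma]$. ∎

## 4. Recurrence for $\le_1$

By (F1), the roots form a closed class, and no relation $<_1$ joins different components. If $m_\alpha<\infty$, then $m_\alpha+1$ is the next root. By (F7), some $x$ has $m(x)=\infty$. So there is a last root, and the components partition Ord.

**Proof of Theorem 2(a).** By Theorem 1, $\xi\mapsto m_\alpha+\xi$ is an isomorphism of $[1,\infty)$ onto $(m_\alpha,\infty)$. It maps components to components in order, so it maps $I_{1+\zeta}$ onto $I_{\alpha+1+\zeta}$. ∎

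We record some consequences. By (F4), $I_\beta=\{\beta\}$ for $\beta<\rho\omega$. So $\theta\ge\rho\omega$, and $\theta$ is additively indecomposable by (a). If $\rho$ does not divide $\alpha$, then $I_\alpha$ is a singleton by (a). If $\rho$ divides $\alpha$, then $\rho$ divides $\kappa_\alpha$, by continuity and the equation $\kappa_{\zeta+\rho}=m_\zeta+\rho$.

Since roots have no 2-successors, Theorem 1 also gives
$$\xi\mapsto\kappa_\alpha+\xi\ \text{ is an isomorphism of }[1,\infty)\text{ onto }(\kappa_\alpha,\infty).\tag{1}$$

**Lemma 4.1.** For $0<\beta<\theta$ there are a finite $n\le N$ and a nonempty finite $F\subseteq[1,m_\beta]$ with no $n$-copy in $[1,m_\beta)$.

*Proof.* Use induction on $\beta$. Since $\kappa_\beta\not\le_1m_\beta+1$, Lemma 2.2 gives a finite $W\subseteq I_\beta$, a finite $n$, and $\beta'<\beta$ such that $W$ has no $n$-copy in $(m_{\beta'},\kappa_\beta)$. We may assume $\kappa_\beta\in W$.

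If $\beta'>0$, take $F'$ for $\beta'$ by induction, increasing $n$ if necessary. If $\beta'=0$, let $F'=\emptyset$. Put $F=F'\cup W$.

In an $n$-copy of $F$ within $[1,m_\beta)$, the image $W'$ of $W$ lies above $m_{\beta'}$. Its first point is $\le_1$ all its points, so it lies in a single component. By the choice of $W$, we get $W'\subseteq[\kappa_\beta,m_\beta)$. But then $W'$ recurs below $\kappa_\beta$ by (F5), a contradiction. ∎

**Proof of Theorem 2(b).** By (1) it suffices to prove the equation, which we do by induction on $\beta$. It is clear for $\beta=0$, and also for $\beta=\theta$, where both sides are $\infty$. Let $0<\beta<\theta$.

Every positive multiple $\alpha'<\alpha$ of $\rho$ has $\operatorname{end}(\alpha')=\rho\omega^{\beta'}$ for some $\beta'<\beta$. By (a) and the induction hypothesis,
$$m_{\alpha'}=\kappa_{\alpha'}+m_{\beta'}.\tag{2}$$
Each $\beta'<\beta$ arises from cofinally many $\alpha'<\alpha$. All other components below $\kappa_\alpha$ are singletons.

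Suppose $m_\alpha<\kappa_\alpha+m_\beta$. Any finite subset of $I_\alpha$ is contained in a finite set $Y=\{\kappa_\alpha\}\cup(\kappa_\alpha+F)\subseteq I_\alpha$ with $F\subseteq[1,m_\beta)$. Fix $n$. Since $\kappa_\beta\le_1m_\beta$, the set $F$ has an $n$-copy $F'$ in $[1,\kappa_\beta)$, hence in some $[1,m_{\beta'}]$ with $\beta'<\beta$. (If $F$ is empty, take $F'$ empty.)

By (1) and (2), the sets $\{\kappa_{\alpha'}\}\cup(\kappa_{\alpha'}+F')$ give $n$-copies of $Y$ cofinally below $\kappa_\alpha$. Lemma 2.2 yields $\kappa_\alpha\le_1m_\alpha+1$, a contradiction.

Suppose instead that $m_\alpha>\kappa_\alpha+m_\beta$. Take $F$ and $n$ from Lemma 4.1. By (F5), $\{\kappa_\alpha\}\cup(\kappa_\alpha+F)$ has an $n$-copy below $\kappa_\alpha$. This copy lies in a single component $I_{\alpha'}$, which is not a singleton. By (1) and (2), $F$ then has an $n$-copy in $[1,m_{\beta'}]$ for some $\beta'<\beta$, again a contradiction. ∎

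**Proof of Theorem 2(c).** Write $\theta=\rho\omega^\beta$. Since $m_\theta=\infty$, part (b) forces $\beta=\theta$. So $\theta=\rho\omega^\theta$, and $\theta$ is an epsilon number above $\rho$.

If $\operatorname{end}(\alpha)=\rho\omega^\beta$ and $\alpha<\theta$, then $I_\alpha\cong I_{\rho\omega^\beta}$ has order type $m_\beta+1$. These order types are distinct for distinct $\beta$. ∎

## 5. Recurrence for $\le_2$

Let $\alpha$ and $\kappa$ be as in Theorem 3. Call $y$ *rich* if every nonempty finite subset of $\kappa$ recurs below $y$. By (F6), the 1-predecessors and 2-successors of a rich point are rich.

**Proof of Theorem 3(a).** First, $\kappa$ is rich. Let $F\subseteq[0,m_{\alpha'}]$ be finite, with $\alpha'<\alpha$. For $\zeta<\alpha$, the component $I_{\zeta+\rho}$ is a singleton $\{d\}$, where $\rho$ divides $d$. By (1), $d+F$ is an $n$-copy of $F$ for every $n$. It lies in $[d,m_{\zeta+\rho+\alpha'}]\subseteq\kappa$, and such $d$ are cofinal in $\kappa$.

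Next, no $\gamma<\kappa$ is rich. Otherwise the root $\kappa'\le_1\gamma$ would be rich, and Lemma 2.2 would give $\kappa'<_1\kappa$.

Now use induction on the multiples $\delta$ of $\kappa$. The case $\delta=0$ is trivial. If $\delta>0$, the induction hypothesis shows that $\delta$ is rich.

Suppose $y=\delta+\gamma$, with $0<\gamma<\kappa$, is least with a 2-predecessor $x\le\delta$. Then $x\le_1\delta$, so $x$ is rich, and hence $y$ is rich. By Theorem 1, $(\delta,y]\cong(0,\gamma]$ with remainders preserved. So $\gamma$ is rich, a contradiction. There is thus no such $y$, and Theorem 1 gives the required isomorphism. ∎

The proof also shows that **the rich ordinals are exactly the positive multiples of $\kappa$.**

**Proof of Theorem 3(b).** Here $\alpha=\rho\omega^\alpha$. So Theorem 2(b) gives $m_\alpha=\kappa+m_\alpha$, and hence $m_\alpha\ge\kappa\omega$. We establish four facts.

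(i) *$m(\nu_\xi)=m_\alpha$.* Every finite subset of $[\kappa,m_\alpha)$ has $n$-copies in $\kappa$ for all $n$. It therefore recurs below the rich point $\nu_\xi$. Apply Lemma 2.2 with $x=0$.

(ii) *There are no $x<\nu_\xi\le y$ with $x<_2y$.* Such a $y$ would lie in $I_\alpha$. Then $\nu_\xi\le_1y$ by (i), and $x<_2\nu_\xi$ by (F1).

(iii) *The $\nu_\xi$ form a closed set with a last member.* Closure follows from (ii). Boundedness is clear if $\alpha<\theta$. If $\alpha=\theta$, then (F7) gives a point with arbitrarily large 2-successors, and no $\nu_\xi$ lies above it, by (ii).

(iv) *$\nu_\xi\le_2y$ if and only if $y$ is a multiple of $\kappa$ in $J_\xi$.* The forward direction follows from richness and (ii). Conversely, the least $u\le_2y$ is rich, $\le_2$-minimal and in $I_\alpha$. So $u=\nu_\zeta$ for some $\zeta\le\xi$, and (ii) forces $\zeta=\xi$.

The root $\nu_0=\kappa$ has no 2-successor, while $\kappa\cdot2\in I_\alpha$. So $\tau>0$ by (iv).

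Fix $\xi<\tau$, and let $\mu$ be largest with $\nu_\xi\le_2\mu$. By (iv), $\mu$ is a multiple of $\kappa$ and $\nu_{\xi+1}=\mu+\kappa$. There are no $x\le\mu<y$ with $x<_2y$. Indeed, (ii) would give $x\ge\nu_\xi$, and then (F1) would give $\nu_\xi\le_2x<_2y$.

By Theorem 1, $h(\gamma)=\mu+\gamma$ is therefore an isomorphism of $[1,\infty)$ onto $(\mu,\infty)$. It preserves and reflects both $\le_2$-minimality and divisibility by $\kappa$. It sends $\kappa$ to $\nu_{\xi+1}$, so by (i) it maps $I_\alpha$ onto $[\nu_{\xi+1},m_\alpha]$. Hence
$$h(\nu_\zeta)=\nu_{\xi+1+\zeta}\quad\text{and}\quad\bar J_\zeta\cong\bar J_{\xi+1+\zeta}\qquad(\zeta\le\tau).$$

In particular $\xi+1+\tau=\tau$ for all $\xi<\tau$, so $\tau$ is infinite and additively indecomposable. Taking $\xi=0$ gives $\bar J_\zeta\cong\bar J_{1+\zeta}$. Writing $\eta=1+\zeta$ completes the proof. ∎

**Proof of Theorem 3(c).** Write $\nu_{\xi+1}=\nu_\xi+d_\xi$. By (ii), (iv) and Lemma 2.1, the only possible trace on $(\nu_\xi,\nu_{\xi+1})$ is its set of multiples of $\kappa$. Corollary 3.2, with (i) and (iv) for the left endpoints, gives a remainder-preserving isomorphism
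$$[\nu_\zeta,\nu_\zeta+d)\cong[\nu_\eta,\nu_\eta+d)\qquad\text{whenever }d\le d_\zeta,d_\eta.\tag{3}$$
By (b), it remains to show that $d_\xi<d_\eta$ for additively indecomposable $\xi<\eta<\tau$.

Suppose not, and put $d=d_\eta$. By (b), $d_\zeta\ge d$ for cofinally many $\zeta<\eta$. We show that $\nu_\eta\le_2\nu_{\eta+1}$, contradicting (ii). Since $\nu_\eta\le_1\nu_{\eta+1}$, it suffices to reflect $\Sigma_2$ formulas downward.

Let $\psi(\bar x,\bar w)$ be a $\Pi_1$ formula true in $\nu_{\eta+1}$, with $\bar x$ below $\nu_\eta$ and $\bar w$ in $J_\eta$. Choose $\zeta<\eta$ with $\bar x$ below $\nu_\zeta$ and $d_\zeta\ge d$. Define $g:\nu_\zeta+d\to\nu_{\eta+1}$ to be the identity below $\nu_\zeta$ and the map (3) from $\nu_\zeta$ on. By (i) and (ii), $g$ is an embedding.

So $\psi(\bar x,g^{-1}\bar w)$ holds in $\nu_\zeta+d$. If $d=d_\zeta$, then $\exists\bar v\,\psi(\bar x,\bar v)$ holds in $\nu_{\zeta+1}$. If $d<d_\zeta$, it holds in $\nu_\zeta$ by (iv). Both ordinals are $\le_1\nu_\eta$, so it holds in $\nu_\eta$. ∎

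## 6. Periodicity and the failure for $\le_3$

Call $y>x$ *$x$-rich* if, for all finite $X\subseteq x$, every set that recurs below $x$ over $X$ also recurs below $y$ over $X$.

**Lemma 6.1.** If $x<y\le z$ and $x\le_2z$, then $x\le_2y$ if and only if $y$ is $x$-rich.

*Proof.* The forward implication is (F6). For the converse, use induction on $y$; we may assume $y<z$.

Suppose $y$ has a 2-predecessor $u\in[x,y)$. Either $u=x$, or $u$ is $x$-rich by (F6). In both cases $x\le_2u\le_2y$, using the induction hypothesis in the second.

Suppose it has none. Since $x\le_1z$, every nonempty finite subset of $[y,z)$ recurs below $x$ over every finite $X\subseteq x$. It then does so below $y$. Lemma 2.2 gives $y\le_1z$, and (F1) gives $x\le_2y$. ∎

**Proof of Theorem 4(a).** Let $a\le_2\delta$, and suppose that $a$ has a next 2-successor $\delta+\pi'$ after $\delta$.

Consider $x\le\delta<y<\delta+\pi'$ with $x<_2y$. If $x\ge a$, then (F1) gives $a\le_2x<_2y$, which is impossible. So $x<a$, and $x<_2a$ by (F1). There are finitely many 2-predecessors of $a$, and none has a 3-successor, by Lemma 2.1.

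Thus the traces on $(\delta,\delta+\pi')$ all come from $\le_2$ and the finitely many $x<_2a$. The same holds for $(a,a+\pi)$.

We prove two statements by induction on $\gamma$, for $0<\gamma\le\min(\pi,\pi')$:

1. Translation is an isomorphism $(a,a+\gamma]\to(\delta,\delta+\gamma]$.
2. For every $x\le_2a$, we have $x\le_2a+\gamma$ if and only if $x\le_2\delta+\gamma$.

Statement 1 follows from Corollary 3.2 and statement 2 for smaller ordinals.

The translation of the open intervals also preserves all relations to points $u<a$. For $\le_1$, this holds because $a\le_1\delta+\pi'$. For higher levels, it follows from the description of the traces and the induction hypothesis. So for $x\le_2a$, the point $a+\gamma$ is $x$-rich if and only if $\delta+\gamma$ is. Lemma 6.1 with $z=\delta+\pi'$ gives statement 2.

Taking $x=a$ and $\gamma=\min(\pi,\pi')$ gives $\pi=\pi'$. Together with (F3) and statement 1, this proves (a). ∎

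**Proof of Theorem 4(b).** The point $\lambda_i$ has exactly $i$ 2-predecessors, so it is $\le_3$-minimal by Lemma 2.1. Let $\lambda_i+\pi_i\le\lambda_{i+1}$ be its first 2-successor.

By (F5), $\{\lambda_{i+1}\}$ recurs below $\lambda_{i+1}$ over $\{\lambda_i\}$. By (F6), it also recurs below $\lambda_{i+1}+\pi_{i+1}$. So $\lambda_i$ has a 2-successor in $(\lambda_{i+1},\lambda_{i+1}+\pi_{i+1})$. By (a), the first one is $\lambda_{i+1}+\pi_i$. Thus $\pi_i<\pi_{i+1}$.

Since $\pi_i$ is an isomorphism invariant of $[\lambda_i,\lambda_{i+1}]$, these intervals are pairwise non-isomorphic. ∎

## 7. Universality

Let $P$ be an $n$-pattern, let $a<b$ in $P$, and let $1\le k\le\ell(a,b)$. The *reflection* $P[a,b,k]$ is obtained by inserting, immediately before $a$, a new point $y^*$ for each $y\in[a,b)$, in the same order. The new labels are
$$\ell(x,y^*)=\ell(x,y)\quad(x<a),\qquad \ell(y^*,z^*)=\ell(y,z),$$
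$$\ell(y^*,c)=\min\bigl(\ell(y,b),\,k-1,\,\ell(a,c)\bigr)\quad(c\ge a),$$
where $x,c$ are old points and $\ell(a,a)=n$.

Reflection that preserves relations is familiar from [2] and from Hunter's well-foundedness proof for Bashicu matrices [7]. We need to control the non-relations as well.

**Lemma 7.1 (exact reflection).** If $P$ is realized in $(p,z]$, then so is $P[a,b,k]$.

*Proof.* Identify $P$ with its realization. Put $X=P\cap a$ and $Y=P\cap[a,b)$. By (F2), we can raise $p$ below $a$ so that $X\subseteq p$ and
$$\ell(v,c)\le\ell(a,c)\qquad\text{for all }v\in(p,a)\text{ and all }c\in P\text{ with }c\ge a.\tag{4}$$

Let $\varphi((v_y)_{y\in Y})$ say that the $v_y$ enumerate an $n$-copy of $Y$ over $X$ above $p$. Include in $\varphi$, for $1\le j<k$, the conjunct $S_j(v_y)$ if $y\le_jb$ and its negation otherwise.

This is a Boolean combination of $\Pi_{k-1}$ formulas. By Lemma 2.1, $Y$ satisfies it in $b$. So it has a solution in $a$. Choose a solution $(y^*)_{y\in Y}$ in $a$ with $a^*$ least.

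Then $a^*\not\le_ka$. Otherwise there would be a solution in $a^*$, which would remain a solution in $a$ and have a smaller first point.

Let $y\in Y$. If $\ell(y,b)<k-1$, then $\varphi$ and Lemma 2.1 give $\ell(y^*,a)=\ell(y,b)$. If $\ell(y,b)\ge k-1$, they give $y^*\le_{k-1}a$. In that case $a\le_ky$ by (F1), so $a^*\le_ky^*$, and therefore $y^*\not\le_ka$. In both cases
$$\ell(y^*,a)=\min(\ell(y,b),k-1).$$

Now let $c>a$ be in $P$. Transitivity gives $\ell(y^*,c)\ge\min(\ell(y^*,a),\ell(a,c))$. Conversely, if $y^*\le_jc$ with $j\le n$, then $a\le_jc$ by (4), and $y^*\le_ja$ by (F1). So equality holds, as required. ∎

The rest of the argument is finite combinatorics. Call a pattern *positive* if all its labels are at least 1. Adding 1 to every label is a bijection $Q\mapsto Q^+$ from the $(n-1)$-patterns onto the positive $n$-patterns, since (T) and (R) are invariant under this shift.

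**Lemma 7.2 (amalgamation).** Let $A\cup B$ and $A\cup C$ be $n$-patterns with a common initial segment $A$, where $A,B,C$ are disjoint. Some $n$-pattern on $A\cup B\cup C$ extends both and has $A$ as an initial segment. If both patterns are positive, the amalgam can be chosen positive.

*Proof.* The second statement follows from the first for $n-1$, by shifting.

For $y\in B\cup C$, put $D(y)=\{x\in A:x<_1y\}$. If $A\ne\emptyset$, each $D(y)$ is an initial segment of the chain $\{x\in A:x\le_1\max A\}$. So these sets are linearly ordered by inclusion. If $y<y'$ lie on the same side, then $D(y)\supseteq D(y')$, with equality when $y<_1y'$.

Order $B\cup C$ by decreasing $D$. Among points with the same $D$, put those of $B$ before those of $C$, and keep the original order on each side. Give label 0 to all pairs with one point in $B$ and one in $C$.

We check a triple $x<y<z$ that meets both $B$ and $C$. One of $\ell(x,y)$ and $\ell(y,z)$ is 0, so (T) holds.

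For (R), we may assume $\ell(x,z)>0$. If $x\notin A$, then $x$ and $z$ are on the same side and $D(x)=D(z)$. This would force $y$ onto that side too. So $x\in A$, and $y,z$ are on opposite sides. Then $\ell(y,z)=0$, and $x\in D(z)\subseteq D(y)$ gives $\ell(x,y)\ge1$. ∎

Call a class of $n$-patterns *closed* if it is closed under isomorphisms, subpatterns and reflections. The *full chain* of length $s$ is the pattern with $s$ points and all labels equal to $n$.

**Lemma 7.3.** A closed class $\mathcal K$ of $n$-patterns that contains the full chain of length $r+n$ contains every $n$-pattern with at most $r$ points.

*Proof.* Use induction on $n$, for all $r$ at once. The case $n=0$ is trivial. Let $n\ge1$, and let $P$ have at most $r$ points.

*Step 1: positive patterns.* We have $Q[a,b,k]^+=Q^+[a,b,k+1]$. So $\{Q:Q^+\in\mathcal K\}$ is a closed class of $(n-1)$-patterns. It contains the full chain of length $(r+1)+(n-1)$. By induction, $\mathcal K$ contains every positive $n$-pattern with at most $r+1$ points.

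*Step 2: merging the branches of $P$.* View $P$ as a forest under $\le_1$. For $u\in P$, put
$$A_u=\{x:x\le_1u\},\qquad T_u=\{y:u<_1y\}.$$
Add a formal node $o$ whose children are the $\le_1$-minimal points, with $A_o=\emptyset$ and $T_o=P$.

Working from the leaves, we build a positive pattern $Q_u$ on $A_u\cup T_u$. It will have $A_u$ as an initial segment, and it will agree with $P$, in order and in label, on every pair $x<_1y$ of $P$ that it contains.

For a leaf $u$, take $Q_u=A_u$. Otherwise, the patterns $Q_q$ for the children $q$ of $u$ have the common initial segment $A_u$ and are disjoint outside it. Amalgamate them by Lemma 7.2.

Append to $Q_o$ a last point $t$ with $\ell(x,t)=1$ for all $x$. The result $Q$ is a positive pattern with at most $r+1$ points. So $Q\in\mathcal K$ by Step 1.

*Step 3: separating the branches.* We prove the following for each node $u$, again working from the leaves.

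> Every $W\in\mathcal K$ extending $Q$ has an extension in $\mathcal K$ containing a set $T'$ with $A_u<T'<t$, such that $A_u\cup T'$ is isomorphic to $P{\restriction}(A_u\cup T_u)$.

This is trivial for a leaf. Otherwise let $q_1<\dots<q_s$ be the children of $u$, in the order of $P$. In $P$, the set $T_u$ consists of the consecutive intervals $\{q_i\}\cup T_{q_i}$, with label 0 between different intervals.

Apply the induction hypothesis to each child in turn. This extends $W$ so that it contains, below $t$, a copy $Y_i$ of $\{q_i\}\cup T_{q_i}$ over $A_u$ with first point $q_i$. Let $a$ be the least of the $q_i$ in the order of $Q$. Then $A_u<a<_1t$, and every $Y_i$ lies in $[a,t)$.

Apply the reflection $[a,t,1]$ $s$ times. Let $Y_i^*$ be the copy of $Y_i$ produced by the $i$-th application. Each application inserts its points immediately before $a$, so $Y_1^*<\dots<Y_s^*$.

All labels from $Y_i^*$ to points $\ge a$ are 0. For $i<j$, the labels from $Y_i^*$ to $Y_j^*$ equal those from $Y_i^*$ to $Y_j$, so they are 0 as well. Each $Y_i^*$ is a copy of $Y_i$ over $A_u$. Hence $T'=\bigcup_iY_i^*$ is as required.

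Taking $u=o$ and $W=Q$ gives $P\in\mathcal K$. ∎

**Proof of Theorem 5.** By Lemma 7.1, the $n$-patterns realized in $(p,z]$ form a closed class. Lemma 7.3 gives the first assertion. By (F7) and (F1), the realized labelled orders are therefore exactly the $n$-patterns.

An existential sentence of $\mathcal R_N$ with $r$ variables and relations of level at most $n$ is thus true if and only if it holds in one of the finitely many $n$-patterns with at most $r$ points. This is decidable. ∎

## 8. Where the recurrence ends

**Lemma 8.1.** If $(p,z)$ contains arbitrarily long finite $<_n$-chains, then every nonempty finite set $F$ of ordinals has an $n$-copy in $(p,z)$.

*Proof.* In view of Theorem 5, only the remainders need attention.

Take the $n$-pattern of $F$. Immediately after each $x\in F$ that has no 1-successor in $F$, insert a new point $x'$. Put $\ell(u,x')=1$ if $u\le_1x$, and let all other labels involving $x'$ be 0. This preserves (T) and (R). Realize the enlarged pattern in $(p,z)$. By (F4), the images of the points of $F$ are limit multiples of $\rho$. Discard the added points.

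If $x\in F$ has remainder $\varepsilon>0$, replace its image $y$ by a point $y^\circ<y$ of remainder $\varepsilon$. For $y^\circ$ close enough to $y$, it lies above $p$ and all earlier chosen points, and it has the same 1-predecessors among them as $y$. By (F4), neither $x$ nor $y^\circ$ has a 2-predecessor or a 1-successor. So the result is an $n$-copy of $F$. ∎

**Proof of Theorem 6.**

(a) Arbitrarily long finite $<_N$-chains exist by (F7). They reflect below $\Theta_N$, because $m(\Theta_N)=\infty$.

Suppose some $\gamma<\Theta_N$ contained such chains. Choose $0<\beta<\theta$ with $\gamma\le m_\beta$. By Lemma 8.1, every nonempty finite set has an $N$-copy in $[1,m_\beta)$. This contradicts Lemma 4.1.

(b) Let $a<_{N+1}b$ in $\mathcal R^\rho_M$. Below $b$, all relations of level greater than $N$ are equality. Induction on $y\le b$ therefore shows that, for $k\le N$, the relation $x\le_ky$ has the same meaning in both structures.

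By Lemma 2.1, $a$ is an $N$-limit, so it contains an infinite $<_N$-chain. By (a), $\Theta_N\le a<b$. Thus $\Theta_N$ is a root of $\mathcal R^\rho_M$, and $\Theta_N\le_1b$ there.

If $\Theta_N\le_1b+1$ held in $\mathcal R^\rho_M$, the pair $a<_{N+1}b$ would reflect below $\Theta_N$, contrary to the choice of $b$. So the component of $\Theta_N$ is $[\Theta_N,b]$.

(c) By (b), the $\Theta_N$ for finite $N$ are strictly increasing roots of $\mathcal R^\rho_\omega$. Their supremum $\kappa$ is therefore a root.

Given $p<\kappa$ and a finite $n$, choose a finite $N\ge n$ with $p<\Theta_N$. Take $a,b$ as in (b), with $M=\omega$. Then $p<a<b<\Theta_{N+1}$, and $a$ is an $N$-limit. So $(p,\kappa)$ contains an infinite $<_n$-chain.

By Lemma 8.1, every nonempty finite set recurs below $\kappa$. Lemma 2.2 gives $m(\kappa)=\infty$, so $\kappa=\Theta_\omega$.

(d) An isominimal set of $\mathcal R_N$ lies below $\Theta_N$, since any part at or above $\Theta_N$ could be reflected downward. By (b), a subset of $\Theta_N$ is isominimal in $\mathcal R_N$ if and only if it is isominimal in $\mathcal R_M$.

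Finally, suppose $F$ is isominimal in $\mathcal R_M$. No relation $<_1$ joins a point below the root $\Theta_N$ to a point at or above it. So a pointwise smaller copy of $F\cap\Theta_N$ would give a pointwise smaller copy of $F$. Hence $F\cap\Theta_N$ is isominimal, and the equality of cores follows. ∎
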